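\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hflat}{\Hc_{\mathrm{flat}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Topoi}{\mathsf{Topoi}}
\newcommand{\WRInj}{\mathsf{WRInj}}
\newcommand{\PW}{\mathsf{WRInj}_{\mathsf{pw}}}
\newcommand{\psh}{\mathsf{Psh}}
\newcommand{\sh}{\mathsf{Sh}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathsf{K}}
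\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\lan}{\mathsf{lan}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\hook}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Classifying topoi for arbitrary fragments of geometric logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Ye attach to each fragment $\Hc$ of geometric logic a doctrine $\T^\Hc$, whose algebras have classifying topoi that are Kan injective with respect to $\Hc$. We determine how much of the classical theory survives in this generality. Every fragment is Morita-bounded. For the fragment prescribed by any set $\Phi$ of lex colimits, and under Vop\v{e}nka's principle by any class, the pointwise Kan injectives are exactly the coadjoint retracts of classifying topoi of $\Phi$-sketches. For arbitrary classes of finitary lex colimits and topoi with a countable site, this statement is equivalent to the existence of an $\omega_1$-strongly compact cardinal. All classifying topoi of a fragment have enough points if and only if its doctrine is contained in the coherent one. Finally, conceptual completeness fails for a fragment prescribed by two finite lex colimits.
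\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Landscape}
The familiar finitary fragments of geometric logic share several properties:
\begin{itemize}
\item[$\star$] the formulas of a theory form a \emph{small} site for its classifying topos;
\item[$\star$] in the simplest cases, retracts of classifying topoi are recognised by \emph{injectivity} \cite{Joh81};
\item[$\star$] classifying topoi have \emph{enough points}, by Deligne's theorem;
\item[$\star$] a theory is \emph{determined} by its semantics \cite{Mak87}.
\end{itemize}

Di Liberti and Ye \cite{DY} define a fragment of geometric logic, or \emph{logic}, to be any class $\Hc$ of geometric morphisms. Their main theorems produce a doctrine $\T^\Hc$, which is the pretopos completion when $\Hc$ is the class $\Hflat$ of flat morphisms, and a classifying topos construction
\[ \Cl:\mathsf{alg}(\T^\Hc)\op\to\PW(\Hc) \]
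with values in the pointwise Kan injectives. That the values are injective is called \emph{conceptual soundness}. Each item above now becomes a question about an arbitrary $\Hc$. They expect every logic to be Morita-bounded \cite[5.1.7]{DY}. They prove a converse to soundness for essentially algebraic logic, with or without falsum, and conjecture it for four further logics \cite[\S7.2]{DY}; the coherent case goes back to \cite{DL}. They also ask which logics are conceptually complete \cite[6.3.9]{DY}.

Since then, Di Liberti, Tarantino and Ye \cite{DTYa} have proved conceptual completeness for four finitary logics. They leave open Morita-boundedness, the converse to soundness, and the doctrine of infinitary disjunctive logic, and they need enough points as a hypothesis to compare their notion with Makkai's. In \cite{DTYb} they construct a Galois connection between bounded logics and bounded doctrines, and identify doctrines with completions under the lex colimits of Garner and Lack \cite{GL}.

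\subsection*{Contribution}
We treat the four items uniformly in the fragment. For a class $\Phi$ of lex colimits, let $\Hc_\Phi$ consist of the geometric morphisms whose direct image preserves them. A \emph{$\Phi$-sketch} is a finite limit theory in which some cocones are declared to be $\Phi$-colimits. Our first two results are the following.

\begin{thm*}[\ref{thm:morita}]
Every logic is Morita-bounded.
\end{thm*}

\begin{thm*}[\ref{prop:tame}, \ref{thm:rep} and \ref{thm:large}]
The topoi in $\PW(\Hc_\Phi)$ are exactly the coadjoint retracts of classifying topoi of $\Phi$-sketches, and also exactly the coadjoint retracts of classifying topoi of Morita-small $\T^{\Hc_\Phi}$-algebras, whenever $\Phi$ is a set, contains images, is the class of all coproducts, or is $\T^\Hc$ for a set $\Hc$. Under Vop\v{e}nka's principle this holds for every class $\Phi$.

The first description holds for all classes of coherent weights and all topoi with a countable lex site if and only if there is an $\omega_1$-strongly compact cardinal.
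\end{thm*}

The other two results place coherent logic among all fragments.

\begin{thm*}[\ref{thm:points}]
The classifying topoi of all Morita-small $\T^\Hc$-algebras have enough points if and only if $\T^\Hc\subseteq\T^{\Hflat}$.
\end{thm*}

\begin{thm*}[\ref{thm:cc}]
The logic prescribed by binary unions and supports of semilattices is bounded, and its doctrine is contained in $\T^{\Hflat}$, but it is not conceptually complete.
\end{thm*}

\subsection*{Results and structure of the paper}
Section~\ref{sec:frame} collects tools, and extends soundness to Morita-small algebras and to arbitrary retracts (\ref{prop:sound}). Section~\ref{sec:size} proves Morita-boundedness through a L\"owenheim--Skolem theorem whose bound does not depend on the logic.

Section~\ref{sec:rep} proves the converse to soundness. The conjectural descriptions of $\PW(\Hc)$ in \cite[\S7.2]{DY} are special cases, and we compute the one doctrine still missing from that table (\ref{cor:table}). We also show that the converse fails for some bounded logics which are not of the form $\Hc_\Phi$ (\ref{exa:unsat}). Section~\ref{sec:large} measures the strength of the converse for proper classes. Sections~\ref{sec:points} and~\ref{sec:cc} deal with completeness and conceptual completeness, and Section~\ref{sec:end} records what remains open.

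\subsection*{Notations and preliminary definitions}
We work in G\"odel--Bernays set theory with global choice. Topoi are Grothendieck topoi, and $2$-cells of $\Topoi$ go between inverse images. We write $y$ for the Yoneda embedding and $\|E\|$ for the support of $E$, that is, the image of $E\to1$. An \emph{epic family} is a small jointly epimorphic family. A presheaf is \emph{cyclic} if it is a quotient of a representable, and \emph{finitely generated} if it is a finite union of cyclic subobjects. The following notions are from \cite{DY}.

\begin{defn*}[Injectives]
A topos $\mc X$ is in $\WRInj(\Hc)$ if $h=\ran_fx$ exists in $\Topoi$ for all $f:\mc E\to\mc F$ in $\Hc$ and all $x:\mc E\to\mc X$. It is in $\PW(\Hc)$ if moreover $h_*$ is always the left Kan extension of $x_*$ along $f_*$ among lex functors. We call $\mc X$ a \emph{coadjoint retract} of $\mc Y$ if there are $s:\mc X\to\mc Y$ and $r:\mc Y\to\mc X$ with $rs\cong1$ and $s\dashv r$.
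\end{defn*}

\begin{defn*}[Syntax]
For $\mc X\in\WRInj(\Hc)$, the counit of $h=\ran_fx$ has a mate $\theta:h^*\Rightarrow f_*x^*$. The full subcategory $\Syn^\Hc(\mc X)\subseteq\mc X$ consists of the objects at which all these $\theta$ are invertible. It is closed under finite limits, and the families that are epic in $\mc X$ make it a site. One sets $\T^\Hc(B)=\Syn^\Hc(\psh(B))$ for $B$ small and lex. The logic is \emph{bounded} if all syntactic sites are essentially small, and \emph{Morita-bounded} if they are all Morita-small.
\end{defn*}

Here a lex site is \emph{Morita-small} if it receives a morphism from a small lex site, restriction along which is an equivalence on continuous lex functors into any topos. A $\T^\Hc$-algebra $A$ carries a topology whose continuous lex functors are the algebra morphisms. If this site is Morita-small, $\Cl(A)$ denotes the resulting topos.

\section{The framework of lex colimits}\label{sec:frame}

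\subsection{Weights, tests and covers}

\begin{defn}[\cite{GL,DTYb}]
A \emph{weight} is a presheaf $W$ on a small lex category $B$. For a lex functor $M:B\to\mc E$ into a topos we write $W\star M$ for the weighted colimit; the functor $-\star M$ is lex and cocontinuous. A lex functor $G:\mc E\to\mc F$ between topoi \emph{preserves $W$} if $W\star GM\to G(W\star M)$ is invertible for every such $M$. For a class $\Phi$ of weights, $\Hc_\Phi$ is the class of those $f$ for which $f_*$ preserves every member of $\Phi$.
\end{defn}

By \cite[1.3.1, 1.3.2]{DY}, $\T^\Hc(B)$ consists of the weights on $B$ preserved by $f_*$ for all $f\in\Hc$. We thus regard $\T^\Hc$ as a class of weights and put $\overline\Hc=\Hc_{\T^\Hc}$. It follows formally that $\Phi\subseteq\T^{\Hc_\Phi}$, $\T^{\overline\Hc}=\T^\Hc$ and $\overline{\Hc_\Phi}=\Hc_\Phi$. The algebra structure of a topos is given by $\star$ \cite[5.3.2]{DY}. Hence a full subcategory closed under finite limits and $\T^\Hc$-colimits is an algebra, and the morphisms out of it are the lex functors preserving these colimits.

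A weight is \emph{coherent} if $W$ and all pullbacks $yb\times_Wyb'$ are finitely generated. These are the members of $\T^{\Hflat}$ \cite[6.3.1]{DY}.

\begin{exa}
Conical colimits of a given shape, images, and binary unions of subobjects are weights, on the evident free lex categories. Given a finitary algebraic theory, the support of its generic algebra is a coherent weight. A lex functor $G$ preserves it iff $GZ\to G\|Z\|$ is epic for every algebra $Z$.
\end{exa}

Let $V$ be either $W$ or a pullback $yb\times_Wyb'$. The maps $Mc\to V\star M$, indexed by all $yc\to V$, form an epic family. We call these the \emph{canonical families} of $(W,M)$. The next lemma is a variant of the analysis of lex colimits by covers in \cite{GL}.

\begin{lem}\label{lem:canon}
A lex functor $G$ between topoi preserves the colimit $W\star M$ iff it sends the canonical families of $(W,M)$ to epic families. In particular, if $G$ preserves finite epic families, it preserves coherent weights.
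\end{lem}
\begin{proof}
The comparison $\theta_V:V\star GM\to G(V\star M)$ is a transformation between lex functors of $V$, and is invertible on representables. It is epic iff $G$ sends the family of $V$ to an epic family. If $\theta_W$ is invertible, so is $\theta_V$ for each $V=yb\times_Wyb'$.

Conversely, assume that all these maps are epic. For $V=yb\times_Wyb'$ the map $\theta_V$ is also monic, because $V\subseteq y(b\times b')$. So the maps $GMb\to W\star GM$, which are jointly epic, have the same pairwise pullbacks as their composites with $\theta_W$. Hence $\theta_W$ is monic.
\end{proof}

\begin{defn}
A \emph{$\Phi$-test} on a topos $\mc X$ is an accessible lex functor from $\mc X$ to a topos which preserves $\Phi$. A small family of maps with common codomain is a \emph{$\Phi$-cover} if every $\Phi$-test sends it to an epic family. A \emph{$\Phi$-basic family} on $E$ is the pullback, along some $E\to V\star M$, of a canonical family of some $(W,M)$ with $W\in\Phi$.
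\end{defn}

Basic families are covers by Lemma~\ref{lem:canon}, and a family refined by a cover is a cover. If $f\in\Hc_\Phi$, then every composite $f_*x^*$ is a $\Phi$-test. Conversely, tests give rise to members of $\Hc_\Phi$.

\begin{lem}\label{lem:glue}
For every accessible lex functor $G:\mc X\to\mc F$ between topoi there is a geometric morphism $f_G$ with domain $\mc X$ whose direct image preserves exactly the colimits and epic families that $G$ preserves. In particular, a $\Phi$-test preserves all weights in $\T^{\Hc_\Phi}$.
\end{lem}
\begin{proof}
The Artin gluing $\mc F\downarrow G$ is a topos \cite[IV.9.5]{SGA4}, in which colimits and finite limits are computed componentwise. Let $f_G$ be the open embedding of $\mc X$. Its direct image is $E\mapsto(GE,E,1_{GE})$.
\end{proof}

\subsection{Pointwise Kan extensions}

\begin{lem}\label{lem:pw}
Let $j:\mc X\hook\psh(C)$ be an embedding with $C$ lex. Given $f:\mc E\to\mc F$ and $x:\mc E\to\mc X$, let $g:\mc F\to\psh(C)$ correspond to the lex functor $f_*x^*j^*y$. Then $j^*g_*\cong\lan_{f_*}x_*$. The extension $\ran_fx$ exists and is pointwise iff $j^*g_*$ is a direct image functor.
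\end{lem}
\begin{proof}
Put $E_c=x^*j^*yc$. Then $(j_*x_*E)(c)=\mc E(E_c,E)$ and $(g_*F)(c)=\mc F(f_*E_c,F)$. The Yoneda lemma gives $g_*\cong\lan_{f_*}(j_*x_*)$, as observed in \cite{DL}. The left adjoint $j^*$ preserves this extension, and $j^*g_*$ is lex, so it is also the extension among lex functors. The last claim follows because $2$-cells $t\Rightarrow t'$ of $\Topoi$ are the same as transformations $t'_*\Rightarrow t_*$.
\end{proof}

\begin{lem}\label{lem:retract}
For every logic $\Hc$, the class $\PW(\Hc)$ is closed under retracts.
\end{lem}
\begin{proof}
Let $s:\mc X\to\mc Y$ and $rs\cong1$, with $\mc Y\in\PW(\Hc)$. For $f\in\Hc$ put $L=\lan_{f_*}x_*$ and $L'=\lan_{f_*}(s_*x_*)$. The map $x_*\cong r_*s_*x_*\to r_*L'f_*$ induces $L\to r_*L'$. The map $s_*x_*\to s_*Lf_*$ induces $L'\to s_*L$, and so $r_*L'\to L$. The composite $L\to L$ is the identity, by the universal property of $L$. Thus $L$ is a retract of the direct image functor $r_*L'$. Since idempotents split in $\Topoi(\mc F,\mc X)$, it is itself a direct image functor.
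\end{proof}

\subsection{Sketches and algebras}

\begin{defn}
A \emph{$\Phi$-sketch} is a small lex category $D$ with a set $\Sigma$ of maps $W\star yM\to yd$ in $\psh(D)$, where $W\in\Phi$ and $M:B\to D$ is lex. A \emph{model} in $\mc E$ is a lex functor $N:D\to\mc E$ for which the induced maps $W\star NM\to Nd$ are invertible. Models are classified by the largest subtopos $\Cl(D,\Sigma)$ of $\psh(D)$ whose sheafification inverts $\Sigma$.
\end{defn}

\begin{prop}[Soundness]\label{prop:sound}
Retracts of classifying topoi of $\Phi$-sketches lie in $\PW(\Hc_\Phi)$. Retracts of classifying topoi of Morita-small $\T^\Hc$-algebras lie in $\PW(\overline\Hc)$. For the classifying topoi themselves, if $x$ classifies $N$ then $\ran_fx$ classifies $f_*N$.
\end{prop}
\begin{proof}
In each case $f_*N$ is again a model, respectively an algebra morphism. So in Lemma~\ref{lem:pw} we have $g\cong jh$, where $h$ classifies $f_*N$, and then $j^*g_*\cong h_*$. Now apply Lemma~\ref{lem:retract}.
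\end{proof}

\begin{prop}\label{prop:alg}
The classifying topos $\mc Y$ of a $\T^\Hc$-sketch is of the form $\Cl(A)$ for a Morita-small $\T^\Hc$-algebra $A$. If $\Hc$ is bounded, $A$ can be taken small.
\end{prop}
\begin{proof}
Let $u:D\to\mc Y$ be the generic model, and let $A$ be the closure of its image under finite limits and $\T^\Hc$-colimits. Then $u:D\to A$ sends the cocones in $\Sigma$ to colimits, so it is a morphism of sites.

An algebra morphism $N:A\to\mc E$ restricts to a model $Nu$, classified by some $x$. The natural map
\[ x^*Y\cong\colim_{ud\to Y}Nud\longrightarrow NY \]
is invertible for $Y=ud$. Both sides preserve finite limits and $\T^\Hc$-colimits, so $N\cong x^*|_A$. Every transformation $x^*u\Rightarrow x'^*u$ extends to $A$, and does so uniquely because the $ud$ generate. Hence restriction along $u$ is an equivalence.

Finally, the same closure argument applied to $\theta:h^*\Rightarrow f_*x^*$ gives $A\subseteq\Syn^\Hc(\mc Y)$, which proves the last claim.
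\end{proof}

\section{All logics are Morita-bounded}\label{sec:size}

\subsection{A L\"owenheim--Skolem theorem}
Membership in $\Syn^\Hc(\mc X)$ is a proper class of conditions. We shall see that a single notion of purity, in the spirit of \cite[Ch.~2]{AR}, respects all of them. Fix a topos $\mc X$ and a set $C$ of generators.

\begin{defn}
A subobject $Y\subseteq X$ is \emph{pure} if for every $c\in C$ and $\xi:c\to X$ there is $\xi':c\to Y$ which agrees with $\xi$ on $\xi^{-1}Y$.
\end{defn}

\begin{lem}\label{lem:pure}
Let $\theta:F\Rightarrow G$ be a transformation between lex functors from $\mc X$ to a topos, with $F$ cocontinuous. If $\theta_X$ is invertible and $Y\subseteq X$ is pure, then $\theta_Y$ is invertible.
\end{lem}
\begin{proof}
Identify $FX$ with $GX$, so that $FY\subseteq GY\subseteq FX$. The maps $F\xi$, for $c\in C$ and $\xi:c\to X$, are jointly epic. It therefore suffices to show that each $F\xi$ sends $Q=(F\xi)^{-1}(GY)$ into $FY$.

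We have $F\xi=G\xi\circ\theta_c$ and $G$ preserves pullbacks, so $\theta_c$ sends $Q$ into $G(\xi^{-1}Y)$. On that subobject $G\xi$ agrees with $G\xi'$. Hence $F\xi$ agrees with $F\xi'$ on $Q$, and $F\xi'$ lands in $FY$.
\end{proof}

\begin{lem}\label{lem:ls}
There is a set $\mc G$ of objects of $\mc X$ such that every object is a union of pure subobjects isomorphic to members of $\mc G$.
\end{lem}
\begin{proof}
Choose a regular $\lambda$ such that every subobject $U$ of a generator is $\lambda$-presentable. For a cardinal $\mu$, let $\mc G(\mu)$ consist of the quotients of coproducts of at most $\mu$ generators. Up to isomorphism this is a set. So there is a cardinal $\nu(\mu)\ge\mu$ bounding the number of spans $c\supseteq U\to Y$ with $c\in C$, for all $Y\in\mc G(\mu)$. Put $\mu_0=\lambda$ and $\mu_{\alpha+1}=\nu(\mu_\alpha)$, and take sums at limits.

Let $Y_0\subseteq X$ be the image of a generator. For each span $c\supseteq U\to Y_\alpha$ that extends to a map $c\to X$, choose one extension. Let $Y_{\alpha+1}$ be the union of $Y_\alpha$ with the images of the chosen maps, and take unions at limits. Then $Y_\alpha\in\mc G(\mu_\alpha)$. Every $U\to Y_\lambda$ factors through an earlier stage, so $Y_\lambda$ is pure. Thus $\mc G=\mc G(\mu_\lambda)$ works.
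\end{proof}

\begin{thm}\label{thm:morita}
Every logic is Morita-bounded.
\end{thm}
\begin{proof}
Let $\mc X\in\WRInj(\Hc)$. By Lemma~\ref{lem:pure}, applied to each $\theta:h^*\Rightarrow f_*x^*$, the category $\Syn^\Hc(\mc X)$ is closed under pure subobjects. By Lemma~\ref{lem:ls}, each of its objects is covered by members of $\mc G\cap\Syn^\Hc(\mc X)$. The closure of this set under finite limits is therefore a small dense subsite. The comparison lemma \cite[III.4.1]{SGA4} concludes the proof.
\end{proof}

\section{Soundness and its converse}\label{sec:rep}

\subsection{Tame classes}

\begin{defn}
A class $\Phi$ of weights is \emph{tame} if for every object $E$ of every topos $\mc X$ there is a set $\Phi_E\subseteq\Phi$ such that all $\Phi$-basic families on $E$ are $\Phi_E$-covers.
\end{defn}

\begin{prop}\label{prop:tame}
The class $\Phi$ is tame in each of the following cases:
\begin{enumerate}
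\item $\Phi$ is a set;
\item $\Phi$ contains the weight for images;
\item $\Phi$ is the class of all coproducts;
\item $\Phi=\T^\Hc$ for a set $\Hc$;
\item Vop\v{e}nka's principle holds.
\end{enumerate}
\end{prop}
\begin{proof}
Case (1) is trivial. For (2), a test preserving images sends a family to an epic one iff it does so for the family of its images. Only a set of sets of subobjects of $E$ arise in this way from basic families. Let $\Phi_E$ contain the weight for images and one weight witnessing each such set. For (3), a basic family generates the same sieve as a set of subobjects of $E$, and we choose witnesses in the same way.

For (4), choose $\kappa$ such that $\mc X$ is locally $\kappa$-presentable and $f_*$ is $\kappa$-accessible for all $f\in\Hc$. Then $\Phi$ contains all $\kappa$-filtered colimits. A basic family $\{E_a\to E\}$ is refined by the family $S$ of those maps from $\kappa$-presentable objects which factor through some $E_a$. This $S$ is a cover for a set of weights in $\Phi$, namely the given weight and the $\kappa$-filtered colimits presenting the $E_a$. There is only a set of possible $S$.

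For (5), families on $E$ and refinements form a locally presentable category, the coproduct completion of $\mc X/E$. Under Vop\v{e}nka's principle every full subcategory of it has a small dense subcategory \cite[Ch.~6]{AR}, and hence a weakly initial set. So each basic family is refined by one from a fixed set of basic families.
\end{proof}

\subsection{The representation theorem}
The next result plays the role of the embedding of a locale in its locale of ideals \cite{Joh82}, and of a topos in a free one \cite{Joh81}. Such an embedding is singled out in \cite[\S7.2]{DY} as the missing ingredient.

\begin{thm}[Enough injectives]\label{thm:embed}
Let $\Phi$ be tame. Every topos $\mc X$ admits an embedding $i:\mc X\hook\Cl(D,\Sigma)$ in $\Hc_\Phi$, for some $\Phi$-sketch $(D,\Sigma)$. One can take $D$ to be a full subcategory of $\mc X$ containing any given set of objects, with $i_*|_D$ the generic model.
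\end{thm}
\begin{proof}
Fix a weight $W$ on $B$, a presheaf $V$ indexing one of its canonical families, and $d\in\mc X$. Lex functors $B\to\mc X$ form a locally presentable category, on which $M\mapsto\mc X(d,V\star M)$ is accessible. So there is a set $\mc M(W,V,d)$ of lex functors such that every $e:d\to V\star M$ factors as
\begin{equation}\label{eq:sol}
d\xrightarrow{\ e_0\ }V\star M_0\xrightarrow{\ V\star\alpha\ }V\star M
\end{equation}
with $M_0\in\mc M(W,V,d)$ and $\alpha:M_0\Rightarrow M$.

We build small full subcategories $D_0\subseteq D_1\subseteq\cdots$ closed under finite limits. Let $D_0$ contain generators and the given objects. Put $\Psi_n=\bigcup_{d\in D_n}\Phi_d$. Let $D_{n+1}$ contain the values of $M_0$ and the object $W\star M_0$, for all $W\in\Psi_n$, all $V$, all $d\in D_n$ and all $M_0\in\mc M(W,V,d)$. Set $D=\bigcup D_n$ and $\Psi=\bigcup\Psi_n$. Let $\Sigma$ consist of the colimit cocones of those $W\star M$ for which $W\in\Psi$ and both $M$ and $W\star M$ lie in $D$.

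The inclusion $D\subseteq\mc X$ is a model. So the embedding $\mc X\hook\psh(D)$, whose direct image is $E\mapsto\mc X(-,E)$, factors through an embedding $i$ into $\Cl(D,\Sigma)$, and $i_*|_D$ is the generic model. The maps $i_*d\to i_*E$ induced by all $d\to E$ with $d\in D$ are jointly epic. Hence $i_*$ sends a family on $E$ to an epic family as soon as it does so for its pullback along each $d\to E$.

Let $W\in\Psi$, and pull back a canonical family of $(W,M)$ along $e:d\to V\star M$. By \eqref{eq:sol}, the result is refined by the pullback along $e_0$ of a canonical family of $(W,M_0)$. The latter is sent to an epic family, since $i_*$ preserves $W\star M_0$ by the choice of $\Sigma$. By Lemma~\ref{lem:canon}, $i_*$ is a $\Psi$-test.

For $d\in D$ we have $\Phi_d\subseteq\Psi$, so $i_*$ sends every $\Phi$-basic family on $d$ to an epic family. By Lemma~\ref{lem:canon} again, $i_*$ preserves $\Phi$.
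\end{proof}

\begin{thm}[Converse to soundness]\label{thm:rep}
Let $\Phi$ be tame. The following are equivalent for a topos $\mc X$:
\begin{enumerate}
\item $\mc X\in\PW(\Hc_\Phi)$;
\item $\mc X$ is injective, up to isomorphism, with respect to the embeddings in $\Hc_\Phi$;
\item $\mc X$ is a retract of the classifying topos of a $\Phi$-sketch;
\item $\mc X$ is a coadjoint retract of the classifying topos of a $\Phi$-sketch;
\item $\mc X$ is a coadjoint retract of $\Cl(A)$ for a Morita-small $\T^{\Hc_\Phi}$-algebra $A$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) holds because pointwise extensions along embeddings have invertible counit \cite[2.2.2]{DY}. For (2) $\Rightarrow$ (3), extend the identity along the embedding $i$ of Theorem~\ref{thm:embed}. Both (3) and (5) imply (1) by Proposition~\ref{prop:sound}, and (4) $\Rightarrow$ (5) is Proposition~\ref{prop:alg}.

For (1) $\Rightarrow$ (4), let $r=\ran_i1$ and let $k:\Cl(D,\Sigma)\hook\psh(D)$ be the inclusion. Apply Lemma~\ref{lem:pw} with $j=ki$. Since $i_*|_D$ is the generic model, we get $g=k$, and so $r_*\cong i^*k^*k_*\cong i^*$. Hence $ri\cong1$, and the adjunction $r^*\dashv i^*$ says that $i\dashv r$.
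\end{proof}

\begin{cor}
Let $\Hc$ be a logic with $\T^\Hc$ tame. The retracts, equivalently the coadjoint retracts, of classifying topoi of Morita-small $\T^\Hc$-algebras are exactly the topoi in $\PW(\overline\Hc)$.
\end{cor}
\begin{proof}
Take $\Phi=\T^\Hc$ and use Proposition~\ref{prop:sound}.
\end{proof}

\subsection{The usual fragments, and an unusual one}
Recall that $f$ is \emph{innocent}, \emph{pure} or \emph{matte} if $f_*$ preserves respectively coproducts, finite coproducts or epimorphisms. It is \emph{flat} if it is pure and matte.

\begin{cor}\label{cor:table}
The pointwise Kan injectives for innocent, pure, matte and flat morphisms are the coadjoint retracts of disjunctive, finitary disjunctive, regular and coherent topoi respectively. The doctrine of the innocent morphisms is the coproduct completion, whose algebras are the infinitary lextensive categories.
\end{cor}
\begin{proof}
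These logics are $\Hc_\Phi$, where $\Phi$ consists respectively of all coproducts, finite coproducts, images, and images with finite coproducts. Each $\Phi$ is tame, and its sketches are theories of the stated kind. This gives one inclusion. The other follows from \cite[\S4]{DY} and Lemma~\ref{lem:retract}.

Innocent morphisms preserve coproducts of representables. Conversely, let $W$ be preserved by all innocent morphisms, and let $W_0$ be a connected component of $W$. Then $\Hom(W_0,-)$ is a test for coproducts, so it preserves $W=W\star y$ by Lemma~\ref{lem:glue}. Hence $W_0\subseteq W$ factors through some $yb\to W$, which necessarily lands in $W_0$. So $W_0$ is a retract of a representable, and is representable because $B$ is lex.
\end{proof}

We shall also need a boundedness criterion.

\begin{cor}\label{cor:bounded}
Every logic $\Hc\supseteq\Hflat$ is bounded.
\end{cor}
\begin{proof}
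Let $X\in\Syn^\Hc(\mc X)$. Apply Theorem~\ref{thm:embed} to images and finite coproducts, with $X\in D$. The resulting topology on $D$ is generated by finite families, so $i_*X$ is compact. Let $\{c_a\to X\}$ be an epic family of generators and let $h=\ran_i1$. The epic family $h^*c_a\to h^*X\cong i_*X$ refines $\{i_*c_a\to i_*X\}$. So a finite part of the latter is epic. Applying $i^*$ shows that $X$ is a quotient of a finite coproduct of generators, and there is only a set of these.
\end{proof}

It is asked in \cite[\S1.1]{DTYa} whether the converse to soundness holds for an arbitrary bounded logic. It does not, even for pointwise injectives, so the passage from $\Hc$ to $\overline\Hc$ is necessary.

\begin{exa}\label{exa:unsat}
Let $\Hc$ consist of those $f$ for which $f_*$ preserves $0$ and unions of two disjoint subterminal objects. It is bounded by Corollary~\ref{cor:bounded}. The topos $\Set^2$ classifies complementary pairs of subterminals, and $f_*$ preserves these. So $\Set^2\in\PW(\Hc)$ by Lemma~\ref{lem:pw}.

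Let $0\neq W\in\T^\Hc(B)$ and put $G=\Hom(W,-)$. Of two disjoint subterminals of $\psh(B)$ one is $0$, because $B$ has products. Hence $f_G\in\Hc$. So $G$ preserves $W$, and $W$ is representable as in Corollary~\ref{cor:table}. It follows that $\overline\Hc$ contains $\Set^2\to\Set$. Every retract of a classifying topos therefore has binary products of points, and $\Set^2$ does not.
\end{exa}

\section{Beyond tameness: a large cardinal}\label{sec:large}

Following Bagaria and Magidor \cite{BM}, an uncountable cardinal $\kappa$ is \emph{$\delta$-strongly compact} if every $\kappa$-complete proper filter extends to a $\delta$-complete ultrafilter.

\subsection{Reducing a class to a set}
Let $j:\mc X\hook\psh(C)$ be an embedding with $C$ lex. We call a sieve in $C$ a $\Phi$-cover if its image under $j^*y$ is one. Injectivity depends only on these sieves.

\begin{lem}\label{lem:transfer}
Suppose that every sieve in $C$ which is a $\Phi$-cover is a $\Psi$-cover. If $\mc X\in\PW(\Hc_\Phi)$, then $\mc X\in\PW(\Hc_\Psi)$.
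\end{lem}
\begin{proof}
For each sieve which is not a $\Phi$-cover, choose a $\Phi$-test witnessing this. Assemble these into one test with values in the product category. Lemma~\ref{lem:glue} gives $f:\mc X\to\mc F$ in $\Hc_\Phi$ such that $f_*j^*y$ sends exactly the $\Phi$-covers to epic families. Factor the corresponding $g:\mc F\to\psh(C)$ as a surjection $q:\mc F\to\mc Y$ followed by an embedding $k$. The topology of $\mc Y$ then consists of the $\Phi$-covers. Put $L=j^*k_*$. By Lemma~\ref{lem:pw}, $Lq_*\cong h_*$ for some geometric morphism $h$.

We claim that $L$ is a direct image functor. Since $q_*$ and $Lq_*$ preserve products, $L$ preserves products of objects of the form $q_*F$. Since $q$ is a surjection, every $Y\in\mc Y$ is an equaliser of a pair of maps between such objects. As $L$ is lex, it preserves all products, and so all limits. By the special adjoint functor theorem it has a left adjoint $l$. Now $q^*l\cong h^*$ is lex and $q^*$ is lex and conservative, so $l$ is lex.

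Let $f'\in\Hc_\Psi$ and let $x$ be a morphism from its domain to $\mc X$. Then $f'_*x^*$ is a $\Psi$-test, so the corresponding morphism $g'$ to $\psh(C)$ factors as $kq'$. Thus $j^*g'_*\cong Lq'_*$ is a direct image functor, and Lemma~\ref{lem:pw} applies.
\end{proof}

\begin{prop}\label{prop:upper}
Let $C$ have at most $\mu$ arrows, with $\mu$ infinite, and let $\kappa$ be $\mu^+$-strongly compact. Every class $\Phi$ of coherent weights contains a set $\Psi$ such that every sieve in $C$ which is a $\Phi$-cover is a $\Psi$-cover.
\end{prop}
\begin{proof}
Write each $W\in\Phi$ as the colimit of $y\Delta$, for a finite diagram $\Delta$ in its category $B$. Then $W\star M=\colim M\Delta$. The \emph{type} of $W$ is the set of isomorphism classes of pairs $(B',\Delta)$, where $B'$ is an elementary substructure of the category $B$ which has size at most $\kappa$ and contains $\Delta$. There is only a set of types. Let $\Psi$ contain one weight of each type occurring in $\Phi$.

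Consider the disjoint union of the sets of arrows of the categories underlying the members of $\Psi$. Let $I$ be the set of its subsets of size at most $\kappa$. The sets $\{s\in I:s\supseteq s_0\}$, for $s_0\in I$, generate a $\kappa$-complete filter. Extend it to a $\mu^+$-complete ultrafilter $U$. Deciding one coordinate at a time, we see that every function $I\to2^\mu$ is constant almost everywhere.

Objectwise ultraproducts by $U$ commute with limits of size at most $\mu$, so they preserve sheaves. Let $\Pi:\mc X\to\mc X$ be the ultrapower functor, which is lex and accessible. It preserves each finite epic family $\{E_k\to E\}$. Indeed, given $(e_s)\in E(c)^I$, the sieves on which $e_s$ lifts to the various $E_k$ are almost everywhere independent of $s$, and their union covers $c$. So $\Pi$ preserves coherent weights. Moreover, the values of $j^*yc$ have size at most $2^\mu$, so the diagonal $j^*y\Rightarrow\Pi j^*y$ is invertible.

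Let $G$ be a $\Psi$-test. We claim that $G\Pi$ is a $\Phi$-test. Take $W\in\Phi$ with data $(B,\Delta)$ and a lex functor $M:B\to\mc X$. Let $W_1\in\Psi$, with data $(B_1,\Delta_1)$, have the same type. For $s\in I$ choose an elementary substructure $B_1^s\subseteq B_1$ of size at most $\kappa$ containing $\Delta_1$ and $s\cap B_1$. By equality of types there is an elementary embedding $u_s:B_1^s\to B$ with $u_s\Delta_1=\Delta$. Every arrow of $B_1$ lies in almost all $B_1^s$, so we may define
\[ M_1:B_1\to\mc X,\qquad M_1b=\prod\nolimits_U Mu_sb. \]
This functor is lex, since being a finite limit cone is a first order property. Also $M_1\Delta_1=\Pi M\Delta$. Now $\Pi$ preserves $\colim M\Delta$, and $G$ preserves $W_1\star M_1=\colim\Pi M\Delta$. This proves the claim.

If a sieve $S$ is a $\Phi$-cover, it follows that $Gj^*yS\cong G\Pi j^*yS$ is epic.
\end{proof}

\subsection{The exact strength}
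The rings in the next proof come from the study of group radicals in \cite{EA,BM}. We use the \L o\'s--Eda theorem \cite[III.3]{EM}: every homomorphism $\Z^I\to\Z$ is a finite integer combination of limits along countably complete ultrafilters on $I$. Comparing algebraic theories through their functors of operations is the method of minions \cite{BBKO}.

\begin{thm}\label{thm:large}
The following are equivalent:
\begin{enumerate}
\item there is an $\omega_1$-strongly compact cardinal;
\item for every class $\Phi$ of coherent weights, every topos in $\PW(\Hc_\Phi)$ with a countable lex site is a coadjoint retract of the classifying topos of a $\Phi$-sketch.
\end{enumerate}
If there is a proper class of strongly compact cardinals, then (2) holds with no restriction on the site.
\end{thm}
\begin{proof}
For (1) $\Rightarrow$ (2) and the last claim, Proposition~\ref{prop:upper} and Lemma~\ref{lem:transfer} replace $\Phi$ by a subset, to which Theorem~\ref{thm:rep} applies.

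Now suppose that (1) fails. Let $\mc R$ be the class of reduced powers $R=\Z^I/F$, where $F$ is a proper filter contained in no countably complete ultrafilter. For every $\kappa$ there is such an $F$ which is $\kappa$-complete. These rings have two properties.
\begin{itemize}
\item[(a)] Every additive map $R\to\Z$ is zero. Otherwise, write its composite with $\Z^I\to R$ as $\sum_k n_k\lim_{U_k}$, with the $U_k$ distinct and $n_1\ne0$. As $F\not\subseteq U_1$, some set in $U_1$ has its complement in $F$ and lies in no other $U_k$. Its characteristic function vanishes in $R$ but is sent to $n_1$.
\item[(b)] If $F$ is $\kappa$-complete, every subring of size less than $\kappa$ admits a ring homomorphism to $\Z$. Choose representatives of its elements, and evaluate them at an index where all their addition, multiplication and unit relations hold.
\end{itemize}
The theory of $R$-affine spaces has $n$-ary operations $\Aff_R(n)=\{r\in R^n:\sum r_i=1\}$, and no constants. We write $\Aff_R(Z)$ for the free algebra on an object $Z$. Let $\Phi$ consist of the weights for supports of $R$-affine spaces, for all $R\in\mc R$. Let $\mc X$ classify $\Z$-affine spaces with support $1$. It has a countable lex site.

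\emph{The topos $\mc X$ is injective.} Let $f\in\Hc_\Phi$, and let $Z$ be a $\Z$-affine space in its domain with $\|Z\|=1$. Choose an uncountable regular $\kappa$ such that $f_*$ is $\kappa$-accessible, and choose $R\in\mc R$ with $F$ $\kappa$-complete. Then $f_*\Aff_R(Z)$ has support $1$. It is the colimit of the objects $f_*\Aff_{R'}(Z)$, where $R'$ ranges over the subrings of size less than $\kappa$. By (b) there are maps $\Aff_{R'}(Z)\to\Aff_\Z(Z)\to Z$. Hence $\|f_*Z\|=1$. So $f_*$ preserves models, and $\mc X\in\PW(\Hc_\Phi)$ by Lemma~\ref{lem:pw}.

\emph{The topos $\mc X$ is not a retract.} A sketch mentions only a set $\Psi\subseteq\Phi$, coming from a set $\mc R_0\subseteq\mc R$. By Proposition~\ref{prop:sound} it suffices to show that $\mc X\notin\WRInj(\Hc_\Psi)$. Let $\mc E$ be the topos of functors from nonempty finite sets to $\Set$, and regard $\Aff_R$ as an object of $\mc E$. It is the free $R$-affine space on the functor represented by the singleton, and that functor maps to every nonzero object. So $\Aff_R$ maps to every nonzero $R$-affine space. It follows that
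\[ G(E)=\colim_{s\subseteq\mc R_0\text{ finite}}\mc E\Big(\prod_{R\in s}\Aff_R,\,E\Big) \]
is a $\Psi$-test.

We have $\prod_{R\in s}\Aff_R=\Aff_S$, where $S=\prod_{R\in s}R$. A map $\Aff_S\to\Aff_\Z$ acts in arity two by $(r,1-r)\mapsto(\phi r,1-\phi r)$. Naturality in arity one gives $\phi1=1$. Naturality applied to $(r,r',1-r-r')$ gives $\phi(r+r')=\phi r+\phi r'$. This contradicts (a), so $G(\Aff_\Z)=\emptyset$.

Let $x:\mc E\to\mc X$ classify $\Aff_\Z$, and let $Z$ be the generic model. If $h=\ran_{f_G}x$ existed, we would have a map $h^*Z\to(f_G)_*\Aff_\Z$ whose domain has support $1$. Then $G(\Aff_\Z)$ would be nonempty.
\end{proof}

\section{Completeness: a Lindstr\"om theorem}\label{sec:points}

\subsection{A converse to Deligne's theorem}
Characterisations in the style of Lindstr\"om are among the aims stated in \cite[\S7.4]{DY}. We show that coherent logic is the strongest fragment which is complete for models in $\Set$. The proof extends the classical fact that large powers of an infinite discrete locale are not spatial.

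\begin{lem}\label{lem:colour}
For every infinite set $Q$ there are a set $I$ and a colouring $e:[I]^2\to Q$ such that every $g:I\to Q$ satisfies $g(i)=g(j)=e\{i,j\}$ for some $i\ne j$.
\end{lem}
\begin{proof}
Let $I$ be the cardinal $(2^{|Q|})^+$. There are at most $I$ injective partial functions $h$ from $Q$ to $I$, and each has bounded range. So we can choose distinct ordinals $j_h\in I$, each above the range of $h$. Put $e\{h(a),j_h\}=a$, and colour the other pairs arbitrarily. Given $g$, let $h$ be a section of $g$ over its range. Take $j=j_h$ and $i=h(g(j))$.
\end{proof}

\begin{thm}\label{thm:points}
The following are equivalent for a logic $\Hc$:
\begin{enumerate}
\item $\Cl(A)$ has enough points for every Morita-small $\T^\Hc$-algebra $A$;
\item $\T^\Hc\subseteq\T^{\Hflat}$.
\end{enumerate}
If $\Hc$ is bounded, it suffices to consider small algebras in (1).
\end{thm}
\begin{proof}
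If (2) holds, then $\Hflat\subseteq\overline\Hc$. By Proposition~\ref{prop:sound} and Corollary~\ref{cor:table}, $\Cl(A)$ is a retract of a coherent topos. So it has enough points by Deligne's theorem.

Suppose that (2) fails. Each $\T^\Hc(B)$ contains the representables and is closed under pullbacks, so some $W\in\T^\Hc(B)$ is not finitely generated. Let $Q$ be the set of its cyclic subobjects, and take $I$ and $e$ from Lemma~\ref{lem:colour}.

Let $\mc Y$ classify families $(M_i,w_i)_{i\in I}$, where $M_i$ is a lex functor on $B$ and $w_i$ is a global element of $W\star M_i$. These are the models of a $\{W\}$-sketch, so $\mc Y$ is of the form $\Cl(A)$ by Proposition~\ref{prop:alg}. For $V\in Q$, let $U_{i,V}$ be the subterminal object of $\mc Y$ on which $w_i$ lies in $V\star M_i$. Put
\[ U=\bigvee_{i\ne j}U_{i,e\{i,j\}}\wedge U_{j,e\{i,j\}}. \]
At a point of $\mc Y$, each $w_i$ lies in $g(i)\star M_i$ for some $g(i)\in Q$. So every point lies in $U$. It remains to see that $U\ne1$.

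Let $\mathbb P$ be the poset of finite partial functions $s$ from $I$ to $Q$ such that, for distinct $i,j$ in the domain, $s(i)$ and $s(j)$ are not both contained in $e\{i,j\}$. Any $s$ extends to any further index $i$, because the finitely many subobjects $e\{i,j\}$, with $j$ in the domain of $s$, do not cover $W$. Hence in the regular open algebra $\mathbb B$ of $\mathbb P$, the elements $u_{i,V}=\bigvee\{s:s(i)=V\}$ form a partition of $1$ for each $i$.

Write each $V\in Q$ as the image of some $v:yb\to W$. We have $V'\star B(b,-)=V'(b)$, and this set contains $v$ iff $V\subseteq V'$. Define $x:\sh(\mathbb B)\to\mc Y$ by letting $(M_i,w_i)$ be constantly $(B(b,-),v)$ over $u_{i,V}$. Then $x^*U_{i,V'}=\bigvee_{V\subseteq V'}u_{i,V}$. By the definition of $\mathbb P$ we get $x^*U=0$, while $\mathbb B$ is nontrivial.
\end{proof}

\section{Conceptual completeness: a finitary counterexample}\label{sec:cc}

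A bounded logic is \emph{conceptually complete} if $\Cl:\mathsf{alg}(\T^\Hc)\op\to\WRInj(\Hc)$ is $2$-fully faithful. The object classifier is the classifying topos of the free algebra on one object. So conceptual completeness forces every object of $\Syn^\Hc(\Cl(A))$ to come from $A$; by \cite{DTYa} the two conditions are in fact equivalent. The four logics shown there to have this property are all prescribed by finitely many coherent weights. We show that this feature is not sufficient.

\subsection{The logic}
A semilattice is an object with an associative, commutative and idempotent binary operation. The free semilattice on $E$ is
\[ \K E=\colim_n E^n, \]
where the colimit is over nonempty finite sets and surjections. It is preserved by inverse images, and in a presheaf topos it consists objectwise of the nonempty finite subsets.

Throughout this section, $\Phi$ consists of the weights for binary unions and for supports of semilattices, and $\Hc=\Hc_\Phi$. Both weights are coherent, so $\Hc\supseteq\Hflat$. Thus $\Hc$ is bounded, and all weights in $\T^\Hc$ are coherent. We need one more fact about them.

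\begin{lem}\label{lem:shape}
Let $W\in\T^\Hc(B)$ and let $V\subseteq W$ be the image of some $yb\to W$. The projection $V\times\K yb\to W$ factors through some $yb'\to W$.
\end{lem}
\begin{proof}
Put $R=V\times\K yb$. It is the increasing union of the images of the representables $yb\times(yb)^n$. If $R$ is a union of two subobjects, each of these images lies in one of the two, so one of the two is all of $R$. Thus $\Hom(R,-)$ preserves binary unions.

If $Z$ is a semilattice and $R$ maps to $\|Z\|$, then $Z(b)\ne\emptyset$. This gives maps $R\to\K yb\to Z$. So $\Hom(R,-)$ is a $\Phi$-test. By Lemma~\ref{lem:glue} it preserves $W=W\star y$, which gives the factorisation.
\end{proof}

\subsection{The algebra}

\begin{constr}
An object of $\mc S$ is a nonempty finite set $S$ with two partial choice functions $\sigma_1,\sigma_2$ on its nonempty subsets; thus $\sigma_kT\in T$ whenever it is defined. We require that at least one of them is defined on each nonempty subset, and that both are defined on singletons. A morphism is a function $u$ such that, whenever $\sigma_kT$ is defined, $\sigma_k(uT)$ is defined and equals $u(\sigma_kT)$. Let $\mc E=[\mc S,\Set]$, and let $P\in\mc E$ be the forgetful functor.

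Constant maps are morphisms. It follows that $0$ and $1$ are the only subterminal objects of $\mc E$, and that $P$ has no global element. The singleton is terminal and represents $P$, so $P$ maps to every nonzero object.

Given $S\in\mc S$ and a surjection $\rho:S'\to S$ of finite sets, we can \emph{lift} the structure to $S'$: whenever $\sigma_k(\rho T)$ is defined, let $\sigma_kT$ be some element of $T$ above it. Then $\rho$ and all of its sections are morphisms.
\end{constr}

The next notion adapts the finite supports of Fraenkel--Mostowski models.

\begin{defn}
An object $E\in\mc E$ is \emph{thin} if each $e\in E(S)$ can be given a \emph{trace} $|e|\subseteq S$, of uniformly bounded size, such that:
\begin{enumerate}
\item $|ue|=u|e|$ for every injective morphism $u$;
\item parallel morphisms which agree on $|e|$ agree on $e$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:thin}
The thin objects include $P$, and are closed under finite products, subobjects and finite unions.
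\end{lem}
\begin{proof}
Only unions need an argument. It suffices to show that traces are unique, since they then agree on intersections. Let $|\cdot|$ and $|\cdot|'$ be two systems of traces, and suppose that $s\in|e|'\setminus|e|$. Lift the structure along the surjection $S\sqcup\{s'\}\to S$ that sends $s'$ to $s$. Its two sections $u,v$ agree on $|e|$, so $ue=ve$. Then $u|e|'=v|e|'$, which is false.
\end{proof}

\begin{lem}\label{lem:sym}
Let $E$ be thin and let $t:F\times\K P\to E$ be a map in $\mc E$.
\begin{enumerate}
\item If there is $q:E\to F$ such that $qt$ is the projection, then $F$ is thin.
\item If $F=1$, then $E$ has a global element.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a nonempty finite set $N$ larger than all traces in $E$. Let $z\in F(S)$. Consider the structures $\tau$ on $S\sqcup N$ which agree with the given one on subsets of $S$. Let $z_\tau$ be the image of $z$ in $F(S\sqcup N,\tau)$, and put $e_\tau=t(z_\tau,N)$.

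If the partial functions of $\tau'$ extend those of $\tau$, the identity is an injective morphism, and so $|e_\tau|=|e_{\tau'}|$. Any two structures are joined by a zigzag of such extensions. Indeed, we can work one subset at a time, and the pair of values at a subset can be moved along $(a,-)\le(a,a')\ge(-,a')$, where $-$ means undefined. So $|e_\tau|$ does not depend on $\tau$.

A permutation $\pi$ of $N$ is an isomorphism from $\tau$ to the transported structure $\pi\tau$, and it sends $e_\tau$ to $e_{\pi\tau}$. Hence $|e_\tau|$ is invariant under all permutations of $N$. It is too small to contain $N$, so $|e_\tau|\subseteq S$.

(1) Put $|z|=|e_\tau|$. If $u:S\to S'$ is an injective morphism, transport $\tau$ along $u\sqcup1_N$ on the subsets meeting $N$, keep the structure of $S'$, and fill in the remaining subsets arbitrarily. This makes $u\sqcup1_N$ a morphism, so $|uz|=u|z|$.

Now let $u,v:S\to S'$ agree on $|z|$. Choose a retraction $\rho:S\sqcup N\to S$ and let $\tau$ be a lifted structure. Then $u\rho$ and $v\rho$ agree on $|e_\tau|$, so $u\rho e_\tau=v\rho e_\tau$. Applying $q$, and using $\rho z_\tau=z$, we get $uz=vz$.

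(2) When $F=1$, the first three paragraphs apply with $S$ empty. They give $e\in E(N,\tau)$ with $|e|=\emptyset$. Every object of $\mc S$ receives morphisms from $(N,\tau)$, and they all agree on $e$. Their values form a global element.
\end{proof}

\begin{prop}\label{prop:A}
The thin objects with finite values form an essentially small $\T^\Hc$-algebra $A\subseteq\mc E$. The global sections functor $\Gamma:A\to\Set$ is an algebra morphism.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:thin}, $A$ is closed under finite limits. Let $W\in\T^\Hc(B)$ and let $M:B\to A$ be lex. Since $W$ is finitely generated, $W\star M$ has finite values. It is a finite union of subobjects $F=V\star M$, where $V$ is the image of some $yb\to W$; we discard those equal to $0$.

For each remaining $F$, Lemma~\ref{lem:shape} gives a map $F\times\K Mb\to Mb'$ over $W\star M$. As $Mb\ne0$, there is a map $P\to Mb$. We obtain a map $t:F\times\K P\to E$ over $F$, where $E\subseteq Mb'$ is the preimage of $F$. Since $E$ is thin, so is $F$, by Lemma~\ref{lem:sym}(1). Hence $W\star M$ is thin, and $A$ is an algebra.

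A global element $w$ of $W\star M$ lies in one of the $F$, because $\mc E$ has only two subterminal objects. Then $t$ maps $\K P$ to the fibre of $E$ over $w$, which is thin. By Lemma~\ref{lem:sym}(2), $w$ lifts to a global element of $Mb'$. The same argument applies to the pullbacks of two representables over $W$, which also lie in $\T^\Hc(B)$. By Lemma~\ref{lem:canon}, $\Gamma$ preserves $W\star M$.
\end{proof}

\subsection{An undefinable formula}

\begin{thm}\label{thm:cc}
The logic $\Hc$ is not conceptually complete.
\end{thm}
\begin{proof}
Let $u:A\to\Cl(A)$ be the generic model and put $X=\|uP\|$. We show that $X$ lies in $\Syn^\Hc(\Cl(A))$ but does not come from $A$.

Let $D_k^n\subseteq P^n$ consist of the tuples on whose underlying set $\sigma_k$ is defined, so that $\sigma_k$ gives a map $D_k^n\to P$. These objects lie in $A$, and $P^n=D_1^n\cup D_2^n$. For a surjection $m\to n$, the subobject $D^n_k$ is the pullback of $D^m_k$ along $P^n\to P^m$, compatibly with the maps to $P$.

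Let $N$ be an algebra morphism from $A$ to a topos $\mc G$, and put $Q=NP$. It preserves all the facts just listed. So for each $k$ the characteristic maps of the subobjects $ND_k^n\subseteq Q^n$ form a cocone. This defines a subobject $V_k\subseteq\K Q$, and $V_1\cup V_2=\K Q$. Colimits are universal, so $V_k=\colim_nND_k^n$, and we get a map $V_k\to Q$.

Let $f\in\Hc$ have domain $\mc G$. The map
\[ f_*V_1\cup f_*V_2=f_*\K Q\longrightarrow f_*\|\K Q\|=f_*\|Q\| \]
is epic, and both $f_*V_k$ map to $f_*Q$. Hence $\|f_*Q\|=f_*\|Q\|$. By Proposition~\ref{prop:sound}, this says exactly that $\theta_X$ is invertible. So $X\in\Syn^\Hc(\Cl(A))$.

Suppose that $X\cong ua$ with $a\in A$. Evaluating at the model $A\subseteq\mc E$ gives $a\cong\|P\|=1$, so $X\cong1$. Evaluating at the model $\Gamma$ of Proposition~\ref{prop:A} then gives $\|\Gamma P\|=1$. But $P$ has no global element.
\end{proof}

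\section{Epilogue}\label{sec:end}

Two questions are not settled here.
\begin{enumerate}
\item[($\mathsf{size}$)] The counterexample in Theorem~\ref{thm:large} concerns sketches over $\Phi$, and it disappears when $\Phi$ is enlarged to $\T^{\Hc_\Phi}$. The equivalence of (1) and (5) in Theorem~\ref{thm:rep} holds for all $\Phi$ under Vop\v{e}nka's principle, and for all classes of coherent weights under a proper class of strongly compact cardinals. We do not know whether that equivalence needs any large cardinal.
\item[($\mathsf{def}$)] Theorem~\ref{thm:cc} shows that conceptual completeness does not follow from being finitary, having enough points and being a fixed point of the Galois connection of \cite{DTYb}. We have not classified the conceptually complete logics.
\end{enumerate}

\end{document}
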